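\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Spherical twists and reachable cluster-tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CC$ be a 2-Calabi-Yau category with a cluster-tilting object $T$, and
let $X$ be a periodic spherical object of $\CC$ whose shifts are reachable
from $T$ by mutations. We show that the twist along $X$ sends $T$ to a
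reachable object, as predicted by the reachability conjecture. It follows
that, for a $\tau_2$-finite algebra of global dimension at most two, the twist
along a reachable exceptional cycle is a cluster automorphism. As an
application we obtain actions of affine braid groups on the cluster algebras of
products of two Dynkin quivers of type $\A$ or $\D$. We also show that the
cluster modular group of $\D_m\boxtimes\D_n$ is infinite whenever
$\gcd(m-1,n-1)\ge 3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
A 2-Calabi-Yau category $\CC$ with a cluster-tilting object $T$ has two kinds
of symmetries:
\begin{itemize}
\item[(i)] its autoequivalences, which permute all cluster-tilting objects;
\item[(ii)] the automorphisms of the associated cluster algebra, which only
involve the objects obtained from $T$ by iterated mutation.
\end{itemize}
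The reachability conjecture \cite[Conjecture 2.9]{BFL} says that if $T[1]$ can
be obtained from $T$ by mutations, then so can every cluster-tilting object.
This is known for acyclic quivers \cite{BMRRT}, for weighted projective lines
\cite{FG} and for quivers of finite mutation type \cite{Yu}. The conjecture
implies that every symmetry of the first kind is also of the second kind.

The main source of autoequivalences is the twist construction. It goes back to
the tubular mutations studied by Meltzer \cite{Me} and to the spherical twists
of Seidel and Thomas \cite{ST}, and it was extended to exceptional cycles by
Broomhead, Pauksztello and Ploog \cite{BPP}. Caorsi and Cecotti \cite{CC}
applied it to the cluster categories of products $Q\boxtimes Q'$ of two Dynkin
quivers, where the resulting autoequivalences are interpreted as S-dualities.
On the cluster algebra side, actions of braid groups were constructed by Fraser
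\cite{Fr} for Grassmannians, and by Goncharov and Shen \cite{GS} for moduli
spaces of local systems. These constructions use configurations of flags. We
know of no such model for $Q\boxtimes Q'$ when neither factor has type $\A$.

The aim of this article is to prove that twists along reachable objects are
always realized by mutations. No geometric model is needed, and the category
$\CC$ is arbitrary.

The proof goes as follows. The twist along an object $X$ of period $N$ removes
at once the morphisms coming from all $N$ shifts of $X$. We show that on a
well chosen cluster-tilting object the shifts can be treated one at a time, and
that each step is then a universal extension in the sense of Bongartz. Universal
extensions preserve reachability. This last fact is due to Cao and Li \cite{CL}
for cluster algebras, and categorical versions are in \cite{Ca,CWZ}. We include
a short proof.

\subsection{Remark}
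We do not prove the reachability conjecture. We prove it for the images of $T$
under the group generated by the twists along reachable periodic spherical
objects. Some cases which escape our method are listed in
Section~\ref{open}.

\subsection{Notation}
All categories are $\C$-linear, and all triangulated categories are Hom-finite
and Krull-Schmidt. We write $\Ext^1(X,Y):=\Hom(X,Y[1])$ and
$\Hom^\bullet(X,Y):=\bigoplus_{s\in\Z}\Hom(X,Y[s])$. The number of isomorphism
classes of indecomposable summands of $X$ is $|X|$. A morphism $W\to Y$ with
$W\in\add(Z)$ is a \emph{right $\add(Z)$-approximation} if
$\Hom(Z,W)\to\Hom(Z,Y)$ is onto. Left approximations are defined dually.

\section{Definitions and known results}

\subsection{Reachable objects}\label{reach}
Let $\CC$ be a 2-Calabi-Yau triangulated category with a basic cluster-tilting
object $T$, and put $n:=|T|$. An object $Y$ is \emph{rigid} if
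$\Ext^1(Y,Y)=0$.

\begin{Thm}[{\cite{AIR,IY}}]\label{complete}
Let $Y$ be a basic rigid object. Then $|Y|\le n$, with equality if and only if
$Y$ is cluster-tilting. If $|Y|=n-1$, then $Y$ is a summand of exactly two
basic cluster-tilting objects.
\end{Thm}

These two objects are \emph{mutations} of each other. An object is
\emph{reachable} if it lies in $\add(R)$ for some $R$ obtained from $T$ by a
finite sequence of mutations. A triangle autoequivalence $\Phi$ of $\CC$ is a
\emph{cluster autoequivalence} if $\Phi(T)$ is reachable.

Autoequivalences commute with mutation. Hence $\Phi$ is a cluster
autoequivalence as soon as it sends one reachable cluster-tilting object to a
reachable object. It then permutes the reachable indecomposables, and this
permutation is determined by its values on the summands of $T$. In particular,
if $T[1]$ is reachable, then all shifts of a reachable object are reachable.

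\subsection{Indices}
Let $S$ be a cluster-tilting object. Every $Y$ fits into a triangle
$S_1\to S_0\to Y\to S_1[1]$ with $S_0,S_1\in\add(S)$. Its \emph{index} is
$\ind_S(Y):=[S_0]-[S_1]\in K_0(\add(S))$.

\begin{Thm}[{\cite{DK}, \cite[Proposition 2.2]{Pa}}]\label{index}
The following hold:
\begin{itemize}
\item[(i)] The indices of the indecomposable summands of a basic
cluster-tilting object are linearly independent;
\item[(ii)] If $W\to Y\to Y'\to W[1]$ is a triangle and
$\Hom(S,Y)\to\Hom(S,Y')$ is onto, then $\ind_S(Y)=\ind_S(W)+\ind_S(Y')$.
\end{itemize}
\end{Thm}

\subsection{Algebras of global dimension two}\label{amiot}
Let $A$ be a basic finite-dimensional algebra of global dimension at most two.
Let $\DD$ be its bounded derived category, let $\mathbb S$ be the Serre
functor, and put $F:=\mathbb S[-2]$. We assume that $A$ is
\emph{$\tau_2$-finite}, \textit{i.e.}~$\Hom(A,F^iA)=0$ for almost all $i$.

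Amiot \cite{Am} constructs a 2-Calabi-Yau category $\CC_A$ and a triangle
functor $\pi\colon\DD\to\CC_A$ such that $\pi F\cong\pi$ and
\begin{equation}\label{orbit}
\Hom(\pi M,\pi M')=\bigoplus_{i\in\Z}\Hom(F^iM,M').
\end{equation}
The object $T:=\pi A$ is cluster-tilting. If $M$ and $M'$ are indecomposable,
then $\pi M$ is indecomposable, and $\pi M\cong\pi M'$ only if $M'\cong F^iM$
for some $i$. An autoequivalence of $\DD$ given by a complex of bimodules
induces an autoequivalence of $\CC_A$ compatible with $\pi$, see \cite{AO}.

By \cite{Ke1}, $\CC_A$ is the cluster category of a quiver with potential
$(Q_A,W_A)$ with finite-dimensional Jacobian algebra. The quiver $Q_A$ is
obtained from the quiver of $A$ by adding an arrow opposite to each minimal
relation. Give degree $1$ to the new arrows and degree $0$ to the old ones.
Then $W_A$ is homogeneous of degree $1$.

Suppose that $(Q_A,W_A)$ is non-degenerate in the sense of \cite{DWZ}. Then
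mutation of reachable cluster-tilting objects induces the Fomin-Zelevinsky
mutation of their quivers \cite{KY}, and the reachable indecomposables are in
bijection with the cluster variables \cite{CKLP}. Thus a cluster
autoequivalence defines a (direct) cluster automorphism in the sense of
\cite{ASS}, that is, an element of the \emph{cluster modular group} of $Q_A$.
This element is trivial if and only if the autoequivalence fixes each summand
of $T$ up to isomorphism.

\subsection{Exceptional cycles}\label{cycles}
An object $E\in\DD$ \emph{generates an exceptional cycle of length} $l\ge2$ if
$F^lE$ is isomorphic to a shift of $E$ and
$$
\dim\Hom^\bullet(E,F^iE)=
\begin{cases}
1&\text{if } i\equiv 0,1 \pmod l,\\
0&\text{otherwise}.
\end{cases}
$$

\begin{Thm}[{\cite{BPP}}]
In this case there is an autoequivalence $\Phi_E$ of $\DD$, given by a complex
of bimodules, with triangles
\begin{equation}\label{twistD}
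\bigoplus_{i=0}^{l-1}\bigoplus_{s\in\Z}\Hom(F^iE[s],M)\otimes F^iE[s]
\xrightarrow{\ \mathrm{ev}\ } M\longrightarrow\Phi_E(M)\longrightarrow
\end{equation}
for all $M\in\DD$.
\end{Thm}

\subsection{Products of Dynkin quivers}\label{products}
Let $Q$ and $Q'$ be Dynkin quivers with alternating orientations, and let
$A=\C Q\otimes\C Q'$. This algebra is $\tau_2$-finite of global dimension at
most two, and $Q_A$ is the triangle product $Q\boxtimes Q'$. For objects $M$
and $M'$ of the derived categories of $Q$ and $Q'$ we have
$F(M\otimes M')=\tau M\otimes\tau M'$, where $\tau$ is the Auslander-Reiten
translation.

\begin{Thm}[{Keller \cite{Ke2}}]\label{keller}
The functor $\tau\otimes\mathrm{id}$ induces a cluster autoequivalence of
$\CC_A$.
\end{Thm}

In Dynkin type every indecomposable complex is a $\tau$-translate of a
projective module. Since $\pi F\cong\pi$, it follows that $\pi(M\otimes M')$ is
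reachable for all indecomposable $M$ and $M'$.

\section{Main results}

\subsection{Twists in 2-Calabi-Yau categories}
Let $\CC$ and $T$ be as in Section~\ref{reach}, and let $N\ge2$. We call an
indecomposable object $X$ \emph{spherical of period} $N$ if
\begin{itemize}
\item $X[N]\cong X$;
\item $\Hom(X,X[i])=0$ unless $i\equiv0$ or $i\equiv 2\pmod N$;
\item $\End(X)=\C$ in case $N\ge3$.
\end{itemize}
For $Y\in\CC$ define $t_X(Y)$ by the triangle
\begin{equation}\label{twistC}
\bigoplus_{m=0}^{N-1}\Hom(X[m],Y)\otimes X[m]\xrightarrow{\ \mathrm{ev}\ }Y
\longrightarrow t_X(Y)\longrightarrow .
\end{equation}
A \emph{twist along} $X$ is an autoequivalence $\Phi$ with
$\Phi(Y)\cong t_X(Y)$ for all $Y$. Our first result is proved in
Section~\ref{proof1}.

\begin{Thm}\label{main1}
Let $X$ be spherical of period $N$, and assume that all its shifts are
reachable. Then the following hold:
\begin{itemize}
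\item[(i)] If $Y$ is reachable and $\Hom(X,Y)=0$, then $t_X(Y)$ is reachable;
\item[(ii)] Let $R$ be a reachable cluster-tilting object with $X[1]$ as a
summand. Every autoequivalence $\Phi$ with $\Phi(R)\cong t_X(R)$ is a cluster
autoequivalence. In particular, this applies to every twist along $X$.
\end{itemize}
\end{Thm}

\subsection{Twists along exceptional cycles}
Let $A$ be as in Section~\ref{amiot}. The next result is proved in
Section~\ref{proof2}.

\begin{Thm}\label{main2}
Let $E$ generate an exceptional cycle, and assume that all shifts of $\pi E$
are reachable. Then $\Phi_E$ induces a cluster autoequivalence of $\CC_A$. If
the quiver of $A$ has no oriented cycles, then $\Phi_E$ defines an element of
the cluster modular group of $Q_A$.
\end{Thm}

\subsection{Products of type $\A$ and $\D$}\label{classical}
For $Q$ of type $\A_n$ with $n\ge2$, put $a:=n+1$, and let $V$ be the
indecomposable projective module at an end vertex. For $Q$ of type $\D_n$ with
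$n\ge4$, put $a:=n-1$, and let $V$ be the indecomposable projective module at
the end of a longest arm. Define $b$ and $V'$ in the same way for a second such
quiver $Q'$, and set
$$
d:=\gcd(a,b),\qquad l:=\operatorname{lcm}(a,b),\qquad E_j:=V\otimes\tau^jV'.
$$
The proof of the following theorem is in Section~\ref{proof3}.

\begin{Thm}\label{main3}
Assume that $d\ge2$. Then the following hold:
\begin{itemize}
\item[(i)] Each $E_j$ generates an exceptional cycle of length $l$. Its twist
defines an element $\sigma_j$ of the cluster modular group of $Q\boxtimes Q'$,
which depends only on $j$ modulo $d$;
\item[(ii)] If $d\ge3$, the $\sigma_j$ satisfy the braid relations of type
$\widetilde\A_{d-1}$;
\item[(iii)] If $d\ge3$ and both quivers have type $\D$, then
$\sigma_0\sigma_1^{-1}$ has infinite order.
\end{itemize}
\end{Thm}

For two quivers of type $\A$, the product has the cluster type of a
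Grassmannian, and an action of this braid group was found by Fraser \cite{Fr}.
The case of main interest to us is that of two quivers of type $\D$.

\subsection{Example}
Let $Q$ and $Q'$ have type $\D_4$, so that $a=b=d=l=3$. We have
$\tau^3V=V[-1]$, hence $F^3E_j=E_j[-2]$, and $\pi E_j$ is spherical of period
$2$. There are three choices for each of $V$, $V'$ and $j$. We get 27
exceptional cycles. Their twists generate an infinite group of automorphisms of
the cluster algebra of $\D_4\boxtimes\D_4$, which has rank 16.

\section{Universal extensions of reachable objects}

In this section $Z$ is an indecomposable object such that $Z[1]$ is reachable.
In particular, $Z$ is rigid. For $Y\in\CC$ choose a triangle
\begin{equation}\label{univ}
W\xrightarrow{\ f\ }Y\xrightarrow{\ \alpha\ }Y^Z\xrightarrow{\ \beta\ }W[1]
\end{equation}
in which $f$ is a right $\add(Z)$-approximation. Up to summands isomorphic to
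$Z[1]$, the object $Y^Z$ is independent of $f$ and additive in $Y$.

\begin{Lem}\label{rigid}
If $Y$ is rigid, then $Y^Z\oplus Z[1]$ is rigid.
\end{Lem}

\begin{proof}
Apply $\Hom(Z,-)$ to (\ref{univ}). Since $\Hom(Z,f)$ is onto and
$\Hom(Z,W[1])=0$, we get $\Hom(Z,Y^Z)=0$. Thus $\Ext^1(Z[1],Y^Z)=0$, and
$\Ext^1(Y^Z,Z[1])=0$ by the Calabi-Yau property.

Let $u\colon Y^Z\to Y^Z[1]$. The map $\beta[1]u$ lies in $\Ext^1(Y^Z,W[1])=0$,
so $u=\alpha[1]v$ for some $v\colon Y^Z\to Y[1]$. Since $Y$ is rigid we have
$v\alpha=0$, so $v=w\beta$ for some $w\colon W[1]\to Y[1]$. Finally
$\alpha[1]w$ lies in $\Ext^1(W[1],Y^Z)=0$. Hence $u=0$.
\end{proof}

\begin{Lem}\label{count}
If $Y$ is a summand of a cluster-tilting object, then
$|Y^Z\oplus Z[1]|\ge|Y|$.
\end{Lem}

\begin{proof}
Choose a cluster-tilting object $S$ with $Z$ as a summand. Let $Y_0$ be an
indecomposable summand of $Y$, and take the triangle (\ref{univ}) for $Y_0$.
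Since $\Hom(S,W[1])=0$, Theorem~\ref{index}(ii) gives
$$
\ind_S(Y_0)=\ind_S(Y_0^Z)-\ind_S(W[1]).
$$
So the indices of the indecomposable summands of $Y^Z\oplus Z[1]$ span a
lattice containing those of the summands of $Y$. By Theorem~\ref{index}(i)
this lattice has rank at least $|Y|$.
\end{proof}

\begin{Prop}[cf.~\cite{CL,Ca,CWZ}]\label{bongartz}
If $Y$ is reachable, then $Y^Z$ is reachable.
\end{Prop}

\begin{proof}
For a basic cluster-tilting object $R$, let $p(R)$ be the basic object with the
same indecomposable summands as $R^Z\oplus Z[1]$. It is cluster-tilting, by
Lemmas~\ref{rigid} and \ref{count} and Theorem~\ref{complete}.

Let $R$ and $R'$ be mutations of each other, with common summand $\overline R$.
Both $p(R)$ and $p(R')$ contain all indecomposable summands of
$\overline R^Z\oplus Z[1]$, and there are at least $n-1$ of them. So $p(R)$ and
$p(R')$ are isomorphic, or they are mutations of each other.

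By assumption there is a reachable cluster-tilting object $R_0$ containing
$Z[1]$. We have $\Hom(Z,R_0)=\Ext^1(Z[1],R_0)=0$, so $p(R_0)=R_0$. Therefore
$p(R)$ is reachable for every reachable $R$. If $Y\in\add(R)$, then
$Y^Z\in\add(p(R))$.
\end{proof}

\section{The twist as a sequence of universal extensions}\label{proof1}

Let $X$ be spherical of period $N$, and let $Y\in\CC$. Put
$V_i:=\Hom(X[i],Y)$. For $0\le m\le N-1$ define $G_m$ and $Y_m$ by the triangle
\begin{equation}\label{partial}
G_m:=\bigoplus_{i=1}^mV_i\otimes X[i]\xrightarrow{\ \mathrm{ev}\ }Y
\xrightarrow{\ p_m\ }Y_m\longrightarrow G_m[1].
\end{equation}
Thus $Y_0=Y$. Note that the index $i=0$ has been left out. The next lemma is
the key point.

\begin{Lem}\label{key}
For $1\le m\le N-1$ there is a triangle
$$
V_m\otimes X[m]\xrightarrow{\ f_m\ }Y_{m-1}\longrightarrow Y_m\longrightarrow
$$
in which $f_m$ is a right $\add(X[m])$-approximation.
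\end{Lem}

\begin{proof}
Apply the octahedral axiom to the composition $G_{m-1}\to G_m\to Y$, whose
first map is the split inclusion. We get a triangle as stated, where $f_m$ is
the evaluation map $V_m\otimes X[m]\to Y$ followed by $p_{m-1}$. So it is
enough to show that
$$
\Hom(X[m],p_{m-1})\colon\Hom(X[m],Y)\to\Hom(X[m],Y_{m-1})
$$
is onto. By the long exact sequence of (\ref{partial}), this holds if the map
\begin{equation}\label{inj}
\Hom(X[m-1],G_{m-1})\longrightarrow\Hom(X[m-1],Y)=V_{m-1}
\end{equation}
induced by evaluation is injective.

For $m=1$ this is clear, since $G_0=0$. Let $m\ge2$, so that $N\ge3$. For
$1\le i\le m-1$ we have
$$
\Hom(X[m-1],X[i])=\Hom(X,X[i-m+1])\quad\text{and}\quad 3-N\le i-m+1\le0 .
$$
The only integer in the interval $[3-N,0]$ which is congruent to $0$ or $2$
modulo $N$ is $0$. So this space vanishes for $i<m-1$, and it equals $\C$ for
$i=m-1$. Hence (\ref{inj}) is the identity of $V_{m-1}$.
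\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
Let $Y$ be reachable. By Lemma~\ref{key} we have $Y_m=(Y_{m-1})^{X[m]}$, and
$X[m+1]$ is reachable by assumption. Proposition~\ref{bongartz} and induction
show that all $Y_m$ are reachable. If $\Hom(X,Y)=0$, then (\ref{twistC}) is the
triangle (\ref{partial}) for $m=N-1$. Thus $t_X(Y)\cong Y_{N-1}$, which proves
(i).

In (ii) we have $\Hom(X,R)=\Ext^1(X[1],R)=0$. So $\Phi(R)$ is reachable by (i),
and $\Phi$ is a cluster autoequivalence by Section~\ref{reach}. \qed

\section{Twists along exceptional cycles}\label{proof2}

We keep the notation of Section~\ref{amiot}.

\begin{Lem}\label{image}
Every reachable object of $\CC_A$ is of the form $\pi M$.
\end{Lem}

\begin{proof}
This holds for $T$. Let $R=\pi M_1\oplus\cdots\oplus\pi M_n$ be a basic
cluster-tilting object, and put $\overline R:=R/\pi M_k$. Bases of the spaces
$\Hom(M_k,F^iM_j)$ with $j\ne k$ and $i\in\Z$ define a morphism $f$ of $\DD$
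starting in $M_k$. By (\ref{orbit}), $\pi(f)$ is a left
$\add(\overline R)$-approximation. Its cone contains the second complement of
$\overline R$ as a summand, see \cite{IY}. Since $\pi$ preserves
indecomposability, this complement is the image of a summand of the cone of
$f$.
\end{proof}

\begin{Lem}\label{descend}
Let $E$ generate an exceptional cycle, and assume that $X:=\pi E$ is rigid.
Then $X$ is spherical of some period $N\ge2$, and
$\pi\Phi_E(M)\cong t_X(\pi M)$ for all $M\in\DD$.
\end{Lem}

\begin{proof}
Write $F^lE\cong E[e]$. Since $\End(X)$ is finite-dimensional, (\ref{orbit})
shows that $e\ne0$. Put $N:=|e|$. Then $X[N]\cong X$, and $N\ge2$ because $X$
is rigid and non-zero.

By (\ref{orbit}), $\Hom(X,X[m])$ is the sum over $k$ of the spaces
$\Hom(E,F^kE[m])$. By Section~\ref{cycles} and Serre duality, such a space is
non-zero exactly when $(k,m)$ is $(ql,-qe)$ or $(ql+1,2-qe)$ for some $q\in\Z$.
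It is then one-dimensional. So $X$ is spherical of period $N$.

The family of objects $F^iE[s]$ with $0\le i<l$ and $s\in\Z$ is, up to
isomorphism and reindexing, the family $F^kE[m]$ with $k\in\Z$ and $0\le m<N$.
By (\ref{orbit}), the functor $\pi$ therefore sends the triangle (\ref{twistD})
for $M$ to the triangle (\ref{twistC}) for $\pi M$.
\end{proof}

To pass from objects to quivers we need the following lemma.

\begin{Lem}\label{nondeg}
If the quiver of $A$ has no oriented cycles, then $(Q_A,W_A)$ is
non-degenerate.
\end{Lem}

\begin{proof}
Consider reduced quivers with potential $(\Gamma,W)$, with integer degrees on
the arrows, such that:
\begin{itemize}
\item[(a)] $\Gamma$ has no loops, and $W$ is homogeneous of degree $1$;
\item[(b)] The Jacobian algebra $J$ is finite-dimensional;
\item[(c)] Every oriented cycle of positive length and of degree at most $0$
vanishes in $J/[J,J]$.
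\end{itemize}
These conditions hold for $(Q_A,W_A)$, where there are no cycles as in (c).

We claim that they force $\Gamma$ to have no 2-cycles. Modulo paths of length
three, the Jacobian ideal is spanned by the cyclic derivatives of the cubic
part of $W$. These contain no closed paths, because $\Gamma$ has no loops. So
every 2-cycle is non-zero in $J/[J,J]$, and has degree at least $1$ by (c).

Suppose that the full subquiver $\Gamma'$ on two vertices contains a 2-cycle.
A cycle of $\Gamma'$ of length greater than two is a product of at least two
2-cycles, so its degree is at least $2$. By (a), the restriction of $W$ to
$\Gamma'$ is zero. Hence $J$ maps onto the completed path algebra of $\Gamma'$,
which contradicts (b). This proves the claim.

It remains to see that the conditions are preserved by mutation. Mutation and
reduction can be carried out in a graded way, with a potential of degree $1$
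\cite[Section 6]{AO}, and no loops appear. Condition (b) is preserved by
\cite[Corollary 6.6]{DWZ}. By \cite[Proposition 6.9]{DWZ}, the span in
$J/[J,J]$ of the cycles of positive length is invariant under mutation. The
isomorphism replaces each path of length two through the mutated vertex by the
corresponding new arrow. It thus preserves degrees, and so (c) is preserved.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
The object $X=\pi E$ is reachable, hence rigid, so Lemma~\ref{descend} applies.
Choose a reachable cluster-tilting object $R$ containing $X[1]$. By
Lemma~\ref{image} we have $R\cong\pi M$ for some $M$. The autoequivalence
induced by $\Phi_E$ sends $R$ to $\pi\Phi_E(M)\cong t_X(R)$. It is a cluster
autoequivalence by Theorem~\ref{main1}(ii). The last assertion follows from
Lemma~\ref{nondeg} and Section~\ref{amiot}. \qed

\section{Products of Dynkin quivers}\label{proof3}

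We use the notation of Section~\ref{classical}. The Auslander-Reiten quiver of
$Q$ shows that $\tau^aV\cong V[-2]$ in type $\A$, that $\tau^aV\cong V[-1]$ in
type $\D$, and that in both cases
\begin{equation}\label{hammock}
\dim\Hom^\bullet(V,\tau^iV)=
\begin{cases}
1&\text{if } i\equiv0,1\pmod a,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The same holds for $V'$ and $b$.

\begin{Lem}\label{pairing}
The sum $\sum_{i=0}^{l-1}\dim\Hom^\bullet(E_j,F^iE_k)$ is the number of pairs
$(\varepsilon,\varepsilon')\in\{0,1\}^2$ with
$\varepsilon'-\varepsilon\equiv k-j\pmod d$.
\end{Lem}

\begin{proof}
We have
$$
\Hom^\bullet(E_j,F^iE_k)=\Hom^\bullet(V,\tau^iV)\otimes
\Hom^\bullet(V',\tau^{i+k-j}V').
$$
By (\ref{hammock}) this space is one-dimensional if $i\equiv\varepsilon\pmod a$
and $i+k-j\equiv\varepsilon'\pmod b$ for some pair
$(\varepsilon,\varepsilon')$, and it is zero otherwise. For a given pair these
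congruences are solvable if and only if
$\varepsilon'-\varepsilon\equiv k-j\pmod d$. The solution is then unique modulo
$l$.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}(i)}
The object $F^lE_j$ is a shift of $E_j$. For $k=j$ the only pairs in
Lemma~\ref{pairing} are $(0,0)$ and $(1,1)$, and they give $i\equiv0,1\pmod l$.
So $E_j$ generates an exceptional cycle of length $l$. All shifts of $\pi E_j$
are reachable by Section~\ref{products}, and Theorem~\ref{main2} applies to
$\Phi_j:=\Phi_{E_j}$.

Choose $i$ with $i\equiv0\pmod a$ and $i\equiv d\pmod b$. Then $E_{j+d}$ is a
shift of $F^iE_j$. So $\Phi_{j+d}$ and $\Phi_j$ agree on objects, and
$\sigma_{j+d}=\sigma_j$. \qed

\subsection{Proof of Theorem~\ref{main3}(ii)}
We follow the argument of \cite{ST}. For every autoequivalence $\Psi$ of $\DD$,
the triangle (\ref{twistD}) gives
\begin{equation}\label{conj}
\Psi\Phi_E(M)\cong\Phi_{\Psi E}(\Psi M).
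\end{equation}
If $k-j\not\equiv0,\pm1\pmod d$, then $\Phi_k(E_j)\cong E_j$ by
Lemma~\ref{pairing}. So (\ref{conj}) shows that $\sigma_j$ and $\sigma_k$
commute.

Let $k-j\equiv\pm1\pmod d$. Since $d\ge3$, the sum in Lemma~\ref{pairing} is
$1$, and the same holds with $j$ and $k$ exchanged. Thus we have a triangle
$$
E'\xrightarrow{\ f\ }E_j\xrightarrow{\ g\ }\Phi_k(E_j)\longrightarrow E'[1],
$$
where $f\ne0$ and $E'$ is a shift of some $F^iE_k$. Apply
$\bigoplus_{i=0}^{l-1}\Hom^\bullet(F^iE_j,-)$ to it. On $E'$ this functor has
dimension one, and on $E_j$ it has dimension two. By Serre duality there is a
map $h\colon\mathbb S^{-1}E_j\to E'$ with $fh\ne0$, so the map induced by $f$
is injective. Hence the value on $\Phi_k(E_j)$ is one-dimensional and spanned
by $g$. It follows that $\Phi_j\Phi_k(E_j)\cong E'[1]$. Now (\ref{conj}) with
$\Psi=\Phi_j\Phi_k$ gives
$\sigma_j\sigma_k\sigma_j=\sigma_k\sigma_j\sigma_k$. \qed

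\subsection{The action on the Grothendieck group}

\begin{Lem}\label{kernel}
Let $\Psi$ be an autoequivalence of $\DD$ such that $\pi\Psi(P)\cong\pi P$ for
each indecomposable projective $A$-module $P$. Then $\Psi$ acts on $K_0(\DD)$
as a power of $F$.
\end{Lem}

\begin{proof}
We have $\Psi(P)\cong F^{n_P}P$ for some integers $n_P$. Since $\Psi$ commutes
with $F$, we also have $\Psi^{-1}(P)\cong F^{-n_P}P$. For $m\ge1$ the complex
$F^mA=\tau^m\C Q\otimes\tau^m\C Q'$ has its cohomology in degrees at least $2$,
so $\Hom(A,F^mA)=0$.

Suppose that $\Hom(P,P')\ne0$. Applying $\Psi$ gives $n_{P'}\le n_P$, and
applying $\Psi^{-1}$ gives $n_{P'}\ge n_P$. As $A$ is connected, all $n_P$ are
equal.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}(iii)}
We work in $K_0(\DD)\otimes\C$, which is the tensor product of the complexified
Grothendieck groups of $Q$ and $Q'$. Let $\chi$ denote the Euler forms. Serre
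duality gives $\chi(V,\tau V)=-1$.

By (\ref{hammock}), the Gram matrix of the classes $[\tau^iV]$ with $0\le i<a$
has entries $1$ on the diagonal, $-1$ just above it, $1$ in the lower left
corner, and $0$ elsewhere. Its determinant is $2$, so these classes are
linearly independent. Since $\tau^a[V]=-[V]$, we can write
$$
[V]=\sum_{\xi^a=-1}V_\xi
$$
with $\tau V_\xi=\xi V_\xi$ and all $V_\xi\ne0$. Similarly
$[V']=\sum_{\eta^b=-1}V'_\eta$.

The products $\xi\eta$ form a coset of the group of $l$-th roots of unity, and
each product arises from exactly $d$ pairs. Since $l\ge3$, we can choose such a
product $\zeta$ for which $q:=-\zeta^{-1}$ has argument in $[-\pi/3,\pi/3]$.
Put
$$
v_j:=\sum_{i=0}^{l-1}\zeta^{-i}[F^iE_j]
=l\sum_{\xi\eta=\zeta}\eta^j\,V_\xi\otimes V'_\eta .
$$
These vectors lie in the $\zeta$-eigenspace of $F$. The last sum has $d\ge3$
terms with distinct values of $\eta$, so $v_0$ and $v_1$ are linearly
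independent.

For $x$ in this eigenspace we have $\chi(F^iE_j,x)=\zeta^{-i}\chi(E_j,x)$.
Thus (\ref{twistD}) gives
$$
\Phi_j(x)=x-\chi(E_j,x)\,v_j .
$$
The non-zero terms found in the proof of Lemma~\ref{pairing} yield
$$
\chi(E_j,v_j)=1-q,\qquad\chi(E_0,v_1)=-1,\qquad\chi(E_1,v_0)=q .
$$
Hence $\Phi_0$ and $\Phi_1$ preserve the plane with basis $(v_0,v_1)$, and on
this plane
$$
\Phi_0=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
\Phi_1=\begin{pmatrix}1&0\\-q&q\end{pmatrix},\qquad
\Phi_0\Phi_1^{-1}=\begin{pmatrix}q+1&q^{-1}\\1&q^{-1}\end{pmatrix}.
$$
The last matrix is not scalar. Its determinant is $1$, and its trace is
$1+q+q^{-1}\ge2$. So it has two distinct positive eigenvalues, or it is a
non-trivial unipotent matrix. In both cases no positive power of it is scalar.

Powers of $F$ act on the plane by scalars. By Lemma~\ref{kernel}, no positive
power of $\Phi_0\Phi_1^{-1}$ fixes all summands of $T$. Therefore
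$\sigma_0\sigma_1^{-1}$ has infinite order. \qed

\section{Remarks and open problems}\label{open}

\subsection{Reachability of spherical objects}
Theorem~\ref{main1} assumes that $X$ is reachable. Suppose that $T[1]$ is
reachable. Is every spherical object of period at least $2$ then reachable?
This is a special case of the reachability conjecture, and we do not know the
answer.

\subsection{Period one}
A spherical object with $X[1]\cong X$ is not rigid. Our proof starts from a
cluster-tilting object $R$ with $\Hom(X,R)=0$, and no such $R$ exists in this
case. So the twists along these objects are not covered.

\subsection{Twists of a tensor factor}
If an algebra $B$ has an exceptional cycle, then $\Phi_E\otimes\mathrm{id}$ is
an autoequivalence of the derived category of $B\otimes B'$. In general it is
not a twist along an exceptional cycle. Such functors occur, for example, for
$\D_4\boxtimes\E_6$, because $\C\E_6$ is derived equivalent to
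$\C\A_2\otimes\C\A_3$. It would be interesting to extend Lemma~\ref{key} to
them.

\end{document}
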